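# Expressive completeness of the spatial μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Janin–Walukiewicz theorem for topological spaces: a monadic second-order property of points is invariant under bisimulation if and only if it is definable in the spatial μ-calculus, and in that case the tangle operator suffices to define it. This holds for the closure operator over all topological spaces, and for the limit operator over all $T_D$ spaces. It holds for both operators over the metric spaces, the rationals, the Cantor space and the real line, although the monadic theory of the line is undecidable. It fails over $\mathbb R^n$ for every $n\ge2$. For the limit operator, it holds over the countable ordinals and fails over all ordinals. We also compare the succinctness of the two logics: the gap is non-elementary but computably bounded on the line, and has no computable bound in the plane.

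## 1. Introduction

A modal language for spatial reasoning cannot distinguish bisimilar points. Within this limit there is a range of languages to choose from, depending on whether one uses the closure or the limit operator and on which fixed points one admits. Fernández-Duque and Iliev [9] compared several of them by succinctness, treating each as a subsystem of the spatial μ-calculus.

Such a comparison leaves open whether the μ-calculus itself misses anything. Topologists define properties by quantifying over arbitrary regions, and the μ-calculus allows only a very restricted form of such quantification. Our goal is to determine when it nevertheless expresses every bisimulation-invariant property that can be defined in this way.

### 1.1 State-of-the-art in expressive completeness

Over Kripke models, van Benthem [2] identified modal logic with the bisimulation-invariant fragment of first-order logic. Janin and Walukiewicz [15] did the same for the μ-calculus and monadic second-order logic (MSO), and Colcombet et al. [5] obtained the latter result over finite models. Dawar and Otto [6] showed that over finite transitive frames, bisimulation-invariant MSO collapses to modal logic with the *tangle* operator.

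The tangle was interpreted topologically by Fernández-Duque [8]. Goldblatt and Hodkinson [11] proved that it remains as expressive as the μ-calculus in the spatial setting; see also Baltag et al. [1] and Fernández-Duque and Papafilippou [10]. These results compare modal languages with one another. A topological van Benthem theorem, for the first-order language $L_t$, is due to ten Cate et al. [4]. The closest second-order results are those of Enqvist et al. [7], who use automata to treat all coalgebras of suitable functors, including monotone neighborhood structures. To our knowledge, no such characterization was known for topological spaces, metric spaces, or the real line.

### 1.2 Monadic logic of space

MSO over topological spaces goes back to Grzegorczyk [12]. It is undecidable already on the real line, by Shelah [20] and Gurevich and Shelah [13]. Moreover, invariance over a single space is a weak hypothesis, since we may not unravel a model into a tree and leave the space.

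Our proof uses no automata. It rests on a finite model property for full MSO: on the line, and on suitable zero-dimensional spaces, every satisfiable sentence has a model with a finite bisimulation quotient. The sets in such a model may still be very irregular, but each irregular part collapses to a single cluster. We then show that an invariant formula induces a congruence of finite index on the finite quotients, and that the classes of such a congruence are definable with tangles.

### Layout of the article

Sections 2–4 introduce the languages, the operations on models, and the classes of spaces. Section 5 treats congruences, Section 6 proves the finite model property, and Section 7 realizes finite models in space. Our main results are Theorems 8.1, 8.2 and 8.5. Section 9 deals with succinctness, and Section 10 lists some open problems.

## 2. The spatial μ-calculus

### 2.1 Convergence spaces

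Following [9], a *convergence space* is a non-empty set $X$ with an operator $\rho$ on its subsets such that
$$\rho(\varnothing)=\varnothing,\qquad \rho(A\cup B)=\rho(A)\cup\rho(B),\qquad \rho(\rho(A))\subseteq\rho(A).$$
Examples are topological spaces with the closure operator $c$, $T_D$ spaces with the limit operator $d$, and transitive Kripke frames with $R^{-1}[\cdot]$. The $T_D$ spaces include all $T_1$ spaces and all scattered spaces. **Unless stated otherwise, topological spaces carry $d$.** Classes of spaces are closed under isomorphism. A space is *crowded* if it has no isolated points.

In a transitive frame, $v$ is a *successor* of $w$ if $wRv$, and a *strict* successor if in addition $vRw$ fails. The *cluster* of $w$ consists of $w$ and its non-strict successors.

Fix a finite set $P$ of atoms, and call the elements of $\Sigma=2^P$ *colors*. We identify a color with the corresponding conjunction of literals. A *model* is a convergence space with a map $V\colon X\to\Sigma$.

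### 2.2 Modal languages

The language $\mathcal L^\mu$ is the modal μ-calculus with $\Diamond$ interpreted by $\rho$. The size $|\psi|$ of a formula is the number of nodes in its syntax tree. The sublanguage $\mathcal L^*$ is generated by the Booleans, $\Diamond$, and the tangles
$$\Diamond^*\{\psi_1,\dots,\psi_m\}=\nu q.\bigwedge_{i\le m}\Diamond(q\wedge\psi_i)\qquad(m\geq1).$$
In a finite transitive model, this formula holds at $w$ if and only if $w$ sees a reflexive cluster in which each $\psi_i$ holds somewhere. On scattered spaces it is always false.

The Fischer–Ladner closure of $\psi\in\mathcal L^\mu$ has at most $|\psi|$ members. The *$\psi$-profile* of a Kripke model records which of them are true somewhere and which are false somewhere.

**Lemma 2.1.** *Add to a Kripke model a point $w$ that sees all old points and is seen by none of them. The set of closure formulas true at $w$ depends only on the color of $w$, on whether $w$ is reflexive, and on the $\psi$-profile of the old model.*

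*Proof.* In the evaluation game [3], a play that leaves $w$ never returns. The profile determines, for each modal formula of the closure, whether the player who moves can win by leaving $w$. ∎

### 2.3 Monadic second-order logic

MSO has set variables, the atoms as set constants, atomic formulas $A\subseteq B$, $A=\varnothing$ and $A\subseteq\rho(B)$, the Booleans, and quantifiers over *all* subsets. Points are treated as singletons. Every formula of $\mathcal L^\mu$ is equivalent to an MSO formula $\varphi(x)$.

We write $\mathcal M\equiv_k\mathcal N$ if two models, possibly pointed, satisfy the same sentences of quantifier rank at most $k$. The number of $\equiv_k$-classes is bounded by a computable function of $k$ and $|P|$.

On $\mathbb R$ we use a language that is at least as strong. In place of $A\subseteq\rho(B)$ it has the atomic formula "some point of $A$ is less than some point of $B$", and $\equiv_k$ refers to this language. It defines $d$.

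## 3. Truth-preserving transformations

### 3.1 Bisimulations

A relation $\chi$ between two models is a *bisimulation* if related points have the same color and, for all sets $A$ and $B$,
$$\chi[\rho(A)]\subseteq\rho(\chi[A]),\qquad \chi^{-1}[\rho(B)]\subseteq\rho(\chi^{-1}[B]).$$
Bisimulations are closed under unions, converses and composition, and they preserve $\mathcal L^\mu$ [9, Section 4.1]. Inclusions of open submodels are bisimulations, as are color-preserving maps $f$ with $f^{-1}\rho=\rho f^{-1}$. A bisimulation remains one if each operator $\rho$ is replaced by $A\mapsto A\cup\rho(A)$.

Between a topological model and a Kripke model, the two inclusions say that whenever $x\mathrel\chi w$:

- *(forth)* all points of some punctured neighborhood of $x$ are related to successors of $w$;
- *(back)* $x\in d(\chi^{-1}[v])$ for each successor $v$ of $w$.

**Definition 3.1.** An MSO formula $\varphi(x)$ is *invariant over* a class $\mathbf C$ if it has the same value on any two bisimilar pointed $\mathbf C$-models. A modal language is *expressively complete over* $\mathbf C$ if every such $\varphi$ is equivalent over $\mathbf C$ to one of its formulas.

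**Definition 3.2.** A model is *finitary* if it has a finite partition into monochromatic *cells* such that $\rho(B)$ is a union of cells for each cell $B$.

The cells of a finitary model form a finite transitive model, with $ARB$ when $A\subseteq\rho(B)$. The map sending each point to its cell is a bisimulation.

### 3.2 Substitution

Let $Y$ be a $T_1$ space, $I$ a set of isolated points of $Y$, and $(X_i)_{i\in I}$ non-empty $T_1$ spaces. We obtain $Y[X_i]$ by replacing each $i\in I$ by a copy of $X_i$. Let $\pi\colon Y[X_i]\to Y$ be the projection. The topology is generated by the open subsets of the $X_i$ and the preimages of open subsets of $Y$. Thus $d$ is computed inside $X_i$ at points of $X_i$, while
$$y\in d(A)\iff y\in d_Y(\pi[A])\qquad\text{for } y\in Y\setminus I.\tag{1}$$
Given a coloring of $Y\setminus I$, we may substitute models in the same way.

**Lemma 3.3.** *If $\mathcal M_i\equiv_k\mathcal N_i$ for all $i$, then $Y[\mathcal M_i]\equiv_kY[\mathcal N_i]$. This remains true if a point of $Y\setminus I$ is distinguished.*

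*Proof.* We use induction on $k$, allowing any finite set of constants. By (1), the atomic sentences true in $Y[\mathcal M_i]$ are determined by the coloring of $Y\setminus I$ and the atomic sentences true in each $\mathcal M_i$. For the inductive step, match a set $A$ by keeping its part in $Y\setminus I$ and matching its part in each $\mathcal M_i$ separately. A distinguished point is a further constant that is empty in all the substituted models. ∎

The same argument gives the standard fact that ordered sums of colored linear orders preserve $\equiv_k$ [20].

## 4. Special classes of spaces

### 4.1 Standard and basic classes

We call the classes in the first column below *standard*. Each contains the *basic* class in the second column; for ordinals this is the Mazurkiewicz–Sierpiński theorem. The third column specifies the finite transitive models that we call *admissible* for that class.

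| Standard class $\mathbf C$ | Basic class $\mathbf D$ | Admissible models |
|---|---|---|
| any class of convergence spaces containing $\mathbf D$ | zero-dimensional Hausdorff spaces | all |
| any class of metrizable spaces containing $\mathbf D$ | ultrametrizable spaces | all |
| scattered spaces | scattered zero-dimensional Hausdorff spaces | irreflexive |
| ordinals below $\omega_1$ | countable compact Hausdorff spaces | irreflexive |
| ordinals below $\omega^\omega$ | those of finite Cantor–Bendixson rank | irreflexive |
| one of $\{\mathbb Q\}$, $\{2^{\mathbb N}\}$, $\{\mathbb N^{\mathbb N}\}$ | $\mathbf C$ | serial |

We use the classical characterizations of the last three spaces [16, §7]. They are, respectively, the unique countable crowded metrizable space, the unique compact crowded zero-dimensional metrizable space, and the unique nowhere locally compact zero-dimensional Polish space.

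**Lemma 4.1.** *A basic class $\mathbf D$ is closed under non-empty clopen subspaces. If $Y[U_i]\in\mathbf D$ and the $X_i$ are drawn from finitely many members of $\mathbf D$, then $Y[X_i]\in\mathbf D$.*

*Proof.* The first claim is immediate, using the characterizations for the last row. In that row $U_i\cong X_i$, which gives the second claim too.

For the other rows, choosing a point in each $U_i$ embeds $Y$ as a closed subspace of $Y[U_i]$, so $Y\in\mathbf D$. The defining properties of $\mathbf D$ pass from $Y$ and the $X_i$ to $Y[X_i]$. For ultrametrizability, bound the ultrametric of $X_i$ by the distance from $i$ to $Y\setminus\{i\}$, and measure all other distances through $\pi$. ∎

### 4.2 Decomposable spaces

**Definition 4.2.** A $T_1$ space $X$ is *decomposable* if, for every family $\mathcal U$ of open sets, $\bigcup\mathcal U$ has a partition into non-empty clopen subsets $U_i$ of $X$ such that:

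1. each $U_i$ is contained in a member of $\mathcal U$;
2. each point outside $\bigcup\mathcal U$ has arbitrarily small open neighborhoods which contain every $U_i$ that they meet.

In this case $X=Y[U_i]$, where $Y$ is the quotient collapsing each $U_i$ to a point.

Ultrametric spaces are decomposable. Take the maximal balls, of radii $2^{-n}$, that lie in a member of $\mathcal U$, and recall that intersecting balls are nested.

**Lemma 4.3.** *Let $\mathbf C$ be standard, with basic class $\mathbf D$. Every pointed $\mathbf C$-model is bisimilar to a pointed model on a decomposable space in $\mathbf D$.*

*Proof.* The basic classes of the last three rows consist of ultrametrizable spaces, and a point $\xi$ of an ordinal has the open neighborhood $\xi+1$. This settles those rows. For the first three we unravel the given model $(X,\rho,V)$ from its point $x_0$.

Let $N(x)=\{W:x\notin\rho(X\setminus W)\}$, a possibly improper filter. Call $W$ *open* if $W\in N(y)$ for all $y\in W$. If $W\in N(x)$, then $W\setminus\rho(X\setminus W)$ is open and belongs to $N(x)$. So we may choose a base $\mathcal B(x)$ of $N(x)$ consisting of open sets.

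Let $Z$ consist of the finite sequences $s=(W_1,n_1,x_1)\cdots(W_m,n_m,x_m)$, with $m\geq0$, such that
$$x_j\in W_j\in\mathcal B(x_{j-1}),\qquad n_j\in\mathbb N,\qquad W_1\supseteq\dots\supseteq W_m.$$
Put $f(s)=x_m$. For $W\in\mathcal B(x_m)$ and $n\in\mathbb N$, the basic neighborhood $B(s,W,n)$ consists of $s$ and all its extensions whose next triple $(W',n',x')$ has $W'\subseteq W$ and $n'\ge n$.

These sets are open. They are also closed: a proper prefix of $s$ is separated from $B(s,W,n)$ by choosing a large index, and any other sequence outside this set has no extension inside it. The basic neighborhoods of $s$ intersect in $\{s\}$. Hence $Z$ is zero-dimensional and Hausdorff.

The image of $B(s,W,n)\setminus\{s\}$ is contained in $W$, and equals $W$ if $m=0$ or $W\subseteq W_m$. As $W_m$ is open, such sets $W$ form a base of $N(x_m)$. Therefore $f^{-1}\rho=df^{-1}$, and $f$ is a bisimulation when $Z$ is colored by $V\circ f$.

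To see that $Z$ is decomposable, note that if basic neighborhoods of distinct points meet, then one point is a prefix of the other, and the neighborhood of the shorter contains that of the longer. Given $\mathcal U$, go through $\bigcup\mathcal U$ in order of length. For each point not yet covered, choose a basic neighborhood inside a member of $\mathcal U$. The chosen sets are disjoint, and a basic neighborhood of a point outside $\bigcup\mathcal U$ contains each of them that it meets.

If $X$ is scattered, let the members of $\mathcal B(x)$ contain only points of lower rank than $x$. Then $Z$ has no infinite branch, so it is scattered.

If $X$ is metric, let $\mathcal B(x)$ consist of the punctured balls around $x$ of radii $2^{-n}$, and keep only those sequences in which $W_j$ has radius $2^{-n_j}$. The map $f$ is a bisimulation as before. Moreover, $s\mapsto0^{n_1}x_1\cdots0^{n_m}x_m000\cdots$ embeds $Z$ in a countable power of the discrete space $X\sqcup\{0\}$, so $Z$ is ultrametrizable. ∎

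## 5. Congruences on finite models

A *rooted model* is a finite transitive pointed model whose distinguished point sees all other points. We write $\mathcal K_v$ for the rooted model generated by a point $v$ of $\mathcal K$.

There are two kinds of *constructor* $o$. Each takes rooted models $\mathcal K_1,\dots,\mathcal K_m$, with $m\geq0$, and adds new points that see their disjoint union.

- For $a\in\Sigma$, the constructor $a$ adds an irreflexive root of color $a$.
- For $a\in C\subseteq\Sigma$, the constructor $(C,a)$ adds a reflexive cluster with one point of each color in $C$. The root is the point of color $a$.

Up to bisimilarity, every rooted model is built by constructors.

**Definition 5.1.** A *congruence* is an equivalence relation $\approx$ on rooted models that contains bisimilarity, and such that $\mathcal K_j\approx\mathcal K'_j$ for all $j$ implies $o(\vec{\mathcal K})\approx o(\vec{\mathcal K}')$.

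The next result is a form of the theorem of Dawar and Otto [6]. We give a direct proof, which also bounds the size of the formulas.

**Proposition 5.2.** *Each class of a congruence of finite index is definable, among rooted models, by a formula of $\mathcal L^*$. Its size is bounded by a computable function of $|P|$ and the index.*

*Proof.* The order and multiplicity of arguments do not matter up to bisimilarity. So the class of $o(\vec{\mathcal K})$ depends only on $o$ and the set $S$ of classes of the arguments. Denote it by $o(S)$, and for non-empty $C$ put $C(S)=\{(C,a)(S):a\in C\}$.

Let $t(v)$ be the class of $\mathcal K_v$, and let $S(v)=\{t(u):vRu\}$. We have three facts.

- (i) If $v$ has color $a$, then $t(v)=a(S(v))$.
- (ii) If $v$ is reflexive, $C$ is the set of colors of its cluster, and $S_0$ is the set of classes of its strict successors, then $S(v)=S_0\cup C(S_0)$.
- (iii) If $v$ is reflexive and all colors of $C$ occur in its cluster, then $C(S(v))\subseteq S(v)$.

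Each follows by applying the constructor to the models $\mathcal K_u$, where $u$ ranges over the successors of $v$, or over the strict ones for (ii). The result is bisimilar to a point of the cluster of $v$.

By (i), it suffices to define the property $S(w)=S$, which we do by induction on $|S|$. Call $v$ *low* if $S(v)\subsetneq S$, and *high* otherwise. Put $t'(v)=t(v)$ for low $v$, and $t'(v)=a(S)$ for high $v$ of color $a$. By (i) and the induction hypothesis, being high and each value of $t'$ are definable.

We claim that $S(w)=S$ if and only if $w$ is high and every high $v\in\mathcal K_w$ satisfies the following conditions.

- (a) $\{t'(u):vRu\}=S$.
- (b) Whenever $C(S)\not\subseteq S$, the formula $\Diamond^*\{\mathit{high}\wedge a:a\in C\}$ fails at $v$.
- (c) Suppose that $C\neq\varnothing$ and $S_0$ are such that, for every high $u\in\mathcal K_v$, the high successors of $u$ have exactly the colors $C$ and the low successors of $u$ have exactly the classes $S_0$. Then $S_0\cup C(S_0)=S$.

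These conditions are expressible in $\mathcal L^*$ with computably bounded size, so it remains to prove the claim.

Suppose $S(w)=S$. Then $S(v)=S$ for all high $v\in\mathcal K_w$, and $t'=t$ on $\mathcal K_w$. This gives (a), and (iii) gives (b). For (c), take a high $u\in\mathcal K_v$ with no high strict successor. Since $C\ne\varnothing$, the point $u$ is reflexive, and its high successors are exactly the points of its cluster. Now apply (ii).

Conversely, we show that $S(v)=S$ for all high $v\in\mathcal K_w$, by induction on the number of strict successors. By the induction hypothesis, $t'=t$ at the strict successors of $v$. If $v$ is irreflexive, (a) finishes the proof. Otherwise take $C$ and $S_0$ as in (ii), so that $S_0\subseteq S$ by (a). There are two cases.

- If $v$ has a high strict successor $u$, then $S=S(u)\subseteq S_0$. Hence $S_0=S$, and $C(S)\subseteq S$ by (b).
- If it has none, then (c) gives $S_0\cup C(S_0)=S$.

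In both cases $S(v)=S$ by (ii). ∎

## 6. A finite model property for monadic logic

The arguments of this section adapt the condensation method for linear orders of Läuchli and Leonard [17] and Shelah [20]. We never need to simplify the coloring of the closed set that remains after condensation. It is enough that some portion of it is homogeneous up to bisimulation.

### 6.1 Decomposable spaces

**Proposition 6.1.** *Let $\mathbf D$ be basic, and let $\mathcal M$ be a model on a decomposable space $X\in\mathbf D$. For every $k$ there is a finitary $\mathbf D$-model $\mathcal N\equiv_k\mathcal M$.*

*Proof.* In each $\equiv_k$-class that contains a finitary $\mathbf D$-model, fix one such model together with its cells. These finitely many models are the *representatives*. Call a non-empty clopen set $U\subseteq X$ *good* if the submodel on $U$ is $\equiv_k$-equivalent to a representative.

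Let $\mathcal U$ be the family of open sets $W$ such that every non-empty clopen subset of $X$ contained in $W$ is good. Write $X=Y[U_i]$ as in Definition 4.2, and put $F=X\setminus\bigcup\mathcal U=Y\setminus I$. Label each point of $F$ by its color, and each $i\in I$ by the representative of $U_i$. This divides $Y$ into sets $L_1,\dots,L_r$, one for each possible label.

*Claim.* If $U$ is non-empty and clopen, and each $d_Y(L_j)$ contains or is disjoint from $F\cap U$, then $U$ is good.

The set $\pi[U]$ is open in $Y$, and $U$ arises from it by substituting the non-empty sets $U\cap U_i$. These are good. Substitute their representatives instead. By Lemmas 3.3 and 4.1, the result is a $\mathbf D$-model that is $\equiv_k$-equivalent to the submodel on $U$. As its cells, take the color classes of $F\cap U$ and, for each cell of a representative, the union of all its copies.

Let $B$ be a cell. Outside $F$, the set $d(B)$ is a union of cells, because each copy of a representative is open. Each $y\in F\cap U$ has a neighborhood in $Y$ whose preimage in $X$ lies in $U$. On this neighborhood the projection of $B$ coincides with a set $L_j$, where $j$ depends only on $B$. By (1), $y\in d(B)$ if and only if $y\in d_Y(L_j)$. Thus $d(B)$ contains or is disjoint from $F\cap U$, and the claim follows.

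Suppose that $F\ne\varnothing$. Start with $W=Y$. For $j=1,\dots,r$ in turn, remove the closed set $d_Y(L_j)$ from $W$, unless it contains $F\cap W$. We end with an open set $W$ that meets $F$. By the claim, $\pi^{-1}[W]\in\mathcal U$, contradicting the definition of $F$. Hence $F=\varnothing$, and the claim applies to $U=X$. ∎

### 6.2 The real line

**Proposition 6.2.** *For every model $\mathcal M$ on $\mathbb R$ and every $k$, there is a finitary model $\mathcal N\equiv_k\mathcal M$ on $\mathbb R$.*

*Proof.* Fix representatives among the finitary models on $\mathbb R$. In this proof, *intervals* are open, non-empty and possibly unbounded. An interval is *good* if its submodel is $\equiv_k$-equivalent to a representative. To *normalize* a family of disjoint good intervals is to replace each by an order-isomorphic copy of its representative. This preserves the $\equiv_k$-class of any interval containing them all. We first observe:

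$(*)$ If an interval $J$ is cut into good intervals by a set with no limit point in $J$, then $J$ is good.

Indeed, normalize the parts. As cells, take the unions of corresponding cells of the parts, and classify each cut point by its color and the representatives on its two sides. This shows that the result is finitary.

Let $O$ be the union of the intervals all of whose subintervals are good. By $(*)$ and local compactness, every interval contained in $O$ is good. By $(*)$ again, the closed set $F=\mathbb R\setminus O$ has no isolated points. It suffices to show that $F=\varnothing$.

Suppose otherwise, and call the components of $O$ *gaps*. Label gaps by their representatives and points of $F$ by their colors. Among the intervals meeting $F$, choose one, $J$, that meets the fewest labels. Then every subinterval of $J$ that meets $F$ meets all of these labels.

Every neighborhood of a point $y\in F\cap J$ contains an interval $(a,b)\subseteq J$ that omits $y$, meets $F$, and has both endpoints in $F$. Thus every punctured neighborhood of $y$ contains a point of $F$, or an *entire* gap, with each of the labels of $J$.

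Let $J'$ be a subinterval of $J$ meeting $F$. We show that it is good. At most two gaps meet $J'$ without being contained in it. By $(*)$ we may cut them off, so assume there are none. Normalize the gaps inside $J'$. As cells, take the color classes of $F\cap J'$ and the unions of corresponding cells of the gaps. By the previous paragraph, every point of $F\cap J'$ is a limit point of every cell. Inside the gaps, $d$ of a cell is a union of cells. So the result is finitary.

Hence all subintervals of $J$ are good and $J\subseteq O$, a contradiction. ∎

## 7. Realizing finite models

A pointed model $(\mathcal M,x)$ *realizes* a rooted model $\mathcal K$ if $x$ is bisimilar to the root and every point of $\mathcal M$ is bisimilar to a point of $\mathcal K$. By (back), every point of $\mathcal K$ is then bisimilar to a point of $\mathcal M$. Bisimilar rooted models have the same realizations.

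Constructions of realizations go back to McKinsey and Tarski [19]. We need constructions that respect $\equiv_k$, in order to prove the following. Admissibility for $\mathbb R$ is defined in Section 7.2.

**Proposition 7.1.** *Let $\mathbf D$ be a basic class or $\{\mathbb R\}$.*

1. *A rooted model is admissible if and only if it is bisimilar to a pointed $\mathbf D$-model.*
2. *Let $\varphi(x)$ be invariant over $\mathbf D$ and of quantifier rank $k$. The rooted models bisimilar to a pointed $\mathbf D$-model of $\varphi$ form a union of classes of a congruence, whose index is bounded by a computable function of $k$ and $|P|$.*

### 7.1 The proof for basic classes

Seriality and irreflexivity of a rooted model are expressed at its root by $\Diamond\top\wedge\Box\Diamond\top$ and $\neg\Diamond^*\{\top\}$. These formulas are valid on crowded and on scattered spaces, respectively. So admissibility is invariant under bisimilarity, and it is necessary in item 1.

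Suppose that $o(\mathcal K_1,\dots,\mathcal K_m)$ is admissible and that $\mathcal M_j$ is a $\mathbf D$-model realizing $\mathcal K_j$. We construct a realization of $o(\vec{\mathcal K})$.

If $m=0$, use a single point for $o=a$. For $o=(C,a)$, use a crowded separable metrizable member of $\mathbf D$, colored by $C$ with every color dense.

If $m>0$, use a space $Y=F\cup I$, with $I$ partitioned into $I_1,\dots,I_m$, as follows.

- For $o=a$, let $Y=\omega+1$ and $F=\{\omega\}$, and let the $I_j$ be the residue classes modulo $m$. Give $\omega$ the color $a$.
- For $o=(C,a)$, let $F$ be the middle-thirds Cantor set, or the set of endpoints of its gaps if $\mathbf D=\{\mathbb Q\}$. Color $F$ by $C$ with every color dense. Let $I_j$ consist of the midpoints of the gaps whose generation is congruent to $j$ modulo $m$.

Substitute $\mathcal M_j$ for each point of $I_j$, and distinguish a point of $F$ of color $a$. The space belongs to $\mathbf D$, as in the proof of Lemma 4.1 or by the characterizations preceding it. Relate each point of $F$ to the new point of the same color, and use bisimilarity on the copies of the $\mathcal M_j$. Since each $I_j$ accumulates at every point of $F$, (forth) and (back) hold.

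By induction, every admissible model has a realization, which proves item 1.

Write $\mathcal K\approx_0\mathcal K'$ if both are inadmissible, or if they have $\equiv_k$-equivalent realizations in $\mathbf D$. This relation is symmetric and contains bisimilarity. It is also preserved by constructors. Indeed, an inadmissible argument makes the result inadmissible. If all arguments are admissible, then admissibility of the result depends only on $o$ and $m$, and Lemma 3.3 applies to the construction above.

The transitive closure of $\approx_0$ is therefore a congruence. Its index is at most one more than the number of $\equiv_k$-classes of pointed models. Finally, $\varphi$ has a single value on the pointed $\mathbf D$-models bisimilar to a given admissible $\mathcal K$, and $\approx_0$ preserves this value. This proves item 2. ∎

### 7.2 The proof for the real line

A punctured interval has only two sides, which restricts the finite models we can realize. This is the restriction behind the axiom $G_2$ of Shehtman; see [11, 18].

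For a serial rooted model $\mathcal K$, let $\operatorname{Max}(\mathcal K)$ be the set of color sets of its clusters without strict successors. It is non-empty, and $D\in\operatorname{Max}(\mathcal K)$ is expressed by
$$\Diamond\Box\Big(\bigvee_{a\in D}a\wedge\bigwedge_{a\in D}\Diamond a\Big).$$
For a point $w$, let $\Gamma(w)$ be the graph on $\operatorname{Max}(\mathcal K_w)$ that joins $D$ and $D'$ when both belong to $\operatorname{Max}(\mathcal K_v)$ for some successor $v$ of $w$.

Call $\mathcal K$ *admissible* for $\mathbb R$ if it is serial and each $\Gamma(w)$ has at most two components. This is invariant under bisimilarity, and all reflexive models are admissible.

**Necessity.** If $\mathcal K$ is bisimilar to a pointed model on $\mathbb R$, then it is serial, and each of its points $w$ is bisimilar to some real $x$. Every $y\neq x$ near $x$ is bisimilar to a successor $v$ of $w$. Assign to $y$ the component of $\Gamma(w)$ containing $\operatorname{Max}(\mathcal K_v)$. This assignment is well defined, locally constant by (forth), and surjective by (back). It is thus constant on each side of $x$, and $\Gamma(w)$ has at most two components.

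**Construction.** An open interval is *$D$-uniform* if exactly the colors in $D$ occur in it, each densely. Its points are bisimilar to those of a lone reflexive cluster with colors $D$. Fix a $D$-uniform model $\mathcal E_D$ on $\mathbb R$ and a color $e_D\in D$.

A model on $\mathbb R$ has *ends* $(D,D')$ if it begins with a $D$-uniform interval and ends with a $D'$-uniform one. We *join* models with ends $(D,D')$ and $(D',D'')$ by placing a point of color $e_{D'}$ between them. The new point has a $D'$-uniform neighborhood.

A *system* for $\mathcal K$ consists of one realization with ends $(D,D')$ for each pair $D,D'\in\operatorname{Max}(\mathcal K)$. Suppose that $\mathcal K=o(\mathcal K_1,\dots,\mathcal K_m)$ is admissible, and that each $\mathcal K_j$ has a system. We construct the $(D,D')$-member of a system for $\mathcal K$.

*Case $o=(C,a)$.* If $m=0$, use $\mathcal E_C$, pointed at color $a$. Otherwise color the Cantor set in $[0,1]$ by $C$, with every color dense, and distinguish a point of color $a$. Fill the gaps of generation congruent to $j$ modulo $m$ with a member of the system for $\mathcal K_j$. Put $\mathcal E_D$ on the left and $\mathcal E_{D'}$ on the right. As in Section 7.1, the result realizes $\mathcal K$.

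*Case $o=a$.* Here $m>0$. Let $\Gamma_1,\Gamma_2$ be the components of the graph of the root, equal if it is connected, and choose $D_i\in\Gamma_i$. Following a closed walk in $\Gamma_i$, join finitely many members of the given systems into a model $\mathcal W_i$ with ends $(D_i,D_i)$. Choose the walk so that every $j$ with $\operatorname{Max}(\mathcal K_j)\subseteq\Gamma_i$ is used. The ordered sum
$$\mathcal N=(\mathcal W_1+e_{D_1})\cdot\omega+a+(e_{D_2}+\mathcal W_2)\cdot\omega^*$$
is a model on $\mathbb R$ with ends $(D_1,D_2)$. Every point but the central one is bisimilar to a successor of the root, and every successor is represented arbitrarily close to the center. So $\mathcal N$, pointed at its center, realizes $\mathcal K$.

Exchanging the indices gives a realization $\mathcal N'$ with ends $(D_2,D_1)$. We obtain any prescribed ends by joining further walks to $\mathcal N$ on both sides, using $\mathcal N'$ where it is necessary to change component.

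By induction, every admissible model has a system, which proves item 1.

**The congruence.** Write $\mathcal K\approx_0\mathcal K'$ if both are inadmissible, or if $\operatorname{Max}(\mathcal K)=\operatorname{Max}(\mathcal K')$ and they have systems whose corresponding members are $\equiv_k$-equivalent.

For admissible arguments, the admissibility of $o(\vec{\mathcal K})$ and its set $\operatorname{Max}$ depend only on $o$ and the sets $\operatorname{Max}(\mathcal K_j)$. All choices in the construction can be made from the same data, and the resulting models are ordered sums. Hence constructors preserve $\approx_0$. The number of systems up to $\equiv_k$ is computably bounded, and item 2 follows as before. ∎

## 8. Expressive completeness and its limits

### 8.1 The characterization theorems

We can now prove our first main result.

**Theorem 8.1.** *Let $\mathbf C$ be a standard class or $\{\mathbb R\}$. For an MSO formula $\varphi(x)$, the following are equivalent:*

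1. *$\varphi$ is invariant over $\mathbf C$;*
2. *$\varphi$ is equivalent over $\mathbf C$ to a formula of $\mathcal L^\mu$;*
3. *$\varphi$ is equivalent over $\mathbf C$ to a formula of $\mathcal L^*$.*

*The size of the formula in 3 can be bounded by a computable function of $|\varphi|$. Over $\mathbb R$, the formula $\varphi$ may use the order.*

*Proof.* Only the implication from 1 to 3 needs proof. Let $\mathbf D$ be the basic class of $\mathbf C$, or $\{\mathbb R\}$. By Propositions 7.1 and 5.2, some $\psi\in\mathcal L^*$ of computably bounded size defines the rooted models that are bisimilar to a pointed $\mathbf D$-model of $\varphi$.

Every pointed finitary model is bisimilar to a rooted model. By invariance of $\varphi$ and $\psi$, the MSO sentence $\forall x\,(\varphi\leftrightarrow\psi)$ therefore holds in all finitary $\mathbf D$-models.

For $\mathbb R$, Proposition 6.2 shows that it holds in all models. For standard $\mathbf C$, Proposition 6.1 shows that it holds in all models on decomposable spaces in $\mathbf D$. Lemma 4.3 and invariance extend it to $\mathbf C$. ∎

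In particular, the theorem applies to the classes of all $T_D$, all Hausdorff and all metric spaces. Over scattered spaces and over countable ordinals tangles are false, so the basic modal language is already expressively complete.

**Theorem 8.2.** *With $\Diamond$ and bisimulations both interpreted by closure, $\mathcal L^*$ is expressively complete over:*

1. *all topological spaces, and any subclass containing the zero-dimensional Hausdorff spaces;*
2. *all metric spaces, and all Polish spaces;*
3. *each of $\mathbb Q$, $2^{\mathbb N}$, $\mathbb N^{\mathbb N}$ and $\mathbb R$.*

*Proof.* Let $\mathbf C$ be one of these classes. Let $\mathbf D\subseteq\mathbf C$ be the corresponding basic class or $\{\mathbb R\}$; for Polish spaces take $\{\mathbb N^{\mathbb N}\}$.

Every pointed $\mathbf C$-model is $c$-bisimilar to a $\mathbf D$-model to which Proposition 6.1 or 6.2 applies. In item 1, apply Lemma 4.3 to the convergence space $(X,c)$. For metric spaces apply it to $(X,d)$. Every Polish space is a continuous open image of $\mathbb N^{\mathbb N}$ [16, §7], and such maps give $c$-bisimulations.

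Let $\varphi$ be $c$-invariant over $\mathbf C$. It is then $d$-invariant over $\mathbf D$, so by Theorem 8.1 it is equivalent there to some $\psi\in\mathcal L^*$ read with $d$. We show that $\varphi$ is equivalent over $\mathbf C$ to the same $\psi$ read with $c$. As before, it suffices to consider pointed finitary $\mathbf D$-models $\mathcal M$.

Under $c$, such a model is bisimilar to a reflexive rooted model $\mathcal K$. By Proposition 7.1, $\mathcal K$ is bisimilar to a pointed $\mathbf D$-model $\mathcal N$ under $d$, and hence also under $c$. Therefore
$$\mathcal M\models\varphi\iff\mathcal N\models\varphi\iff(\mathcal N,d)\models\psi\iff\mathcal K\models\psi\iff(\mathcal M,c)\models\psi.\qquad∎$$

### 8.2 Higher dimensions

It has been known since [12] that connectedness gives the plane great coding power. The following form of coding is convenient for us.

**Lemma 8.3.** *For $n\ge2$ there is an MSO formula $\theta(\vec A,i,y)$, using only $c$, with the following property. For each $x\in\mathbb R^n$ there are an open $U\ni x$ and points $i_0,i_1,\dots$ such that any finite sequence $G_0,\dots,G_m$ of subsets of $U$ satisfies, for suitable $\vec A$,*
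$$G_j=\{y\in U:\theta(\vec A,i_j,y)\}\qquad(j\le m).$$

*Proof.* After a translation, $x\in U=(0,1)\times\mathbb R^{n-1}$. Let $e=(2,0,\dots,0)$ and $i_j=x+je$. Let $\zeta(s)$ be the distance from $s$ to $2\mathbb Z$, and define
$$g_1(y)=y_2-\zeta(y_1),\qquad g_l(y)=y_l\quad(2\le l\le n).$$
These functions are continuous and have connected fibers. Put $A_l=g_l^{-1}[\mathbb Q]$. Both $\mathbb Q$ and its complement are totally disconnected. Hence $g_l(y)=g_l(z)$ if and only if $y$ and $z$ lie in a connected set that is contained in, or disjoint from, $A_l$. This is an MSO condition.

Put $A_{n+1}=\bigcup_{j\le m}(U+je)$ and $A_{n+2}=\bigcup_{j\le m}(G_j+je)$. Let $\theta$ say that some $z\in A_{n+2}$ lies in the same component of $A_{n+1}$ as $i$ and satisfies $g_l(z)=g_l(y)$ for all $l$. For $y\in U$ and $i=i_j$, the only candidate is $z=y+je$. ∎

For an atom $p$, put $\partial A=c(A\cap p)\cap c(A\setminus p)$. Let $F_0$ be the whole space, and let $F_{m+1}=\partial F_m$. The *depth* of $x$ is the least $m$ with $x\notin F_m$, or $\infty$ if there is none. Each $F_m$ is modally definable, so depth is invariant under bisimulation for either operator.

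Let $\mathcal C_m$ be the reflexive chain $\{1,\dots,m\}$ with root $m$, where $i$ sees $j$ if $i\ge j$, and $p$ holds at the odd points. Its root has depth $m$. It is bisimilar to a pointed model on $\mathbb R$ by Proposition 7.1. By reflexivity, (forth) and (back) survive taking the product with $\mathbb R^{n-1}$. So $\mathcal C_m$ is bisimilar to a pointed model on $\mathbb R^n$, for both operators.

**Lemma 8.4.** *If $\psi\in\mathcal L^\mu$ and $m\geq4|\psi|+2$, then $\psi$ has the same value at the roots of $\mathcal C_m$ and $\mathcal C_{m+2}$.*

*Proof.* The $\psi$-profiles of the $\mathcal C_j$ increase with $j$, and do so strictly at most $2|\psi|$ times. So $\mathcal C_j$ and $\mathcal C_{j+2}$ have the same profile for some $j\le4|\psi|+1$. By Lemma 2.1, the points $j+1$ and $j+3$ satisfy the same closure formulas. Hence $\mathcal C_{j+1}$ and $\mathcal C_{j+3}$ have the same profile, and we continue by induction. ∎

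**Theorem 8.5.** *Let $n\geq1$. For either operator, the spatial μ-calculus is expressively complete over $\mathbb R^n$ if and only if $n=1$.*

*Proof.* Theorems 8.1 and 8.2 cover $n=1$, so let $n\ge2$. Given parameters $U$ and $\vec A$, write $G_i=\{y\in U:\theta(\vec A,i,y)\}$. Consider the following MSO conditions on $x$, these parameters, and a set $I$.

- (a) $U$ is an open neighborhood of $x$, and $U=G_i$ for some $i\in I$.
- (b) If $i\in I$ and $x\in G_i$, then $U\cap\partial G_i=G_j\subsetneq G_i$ for some $j\in I$.
- (c) No proper subset of $I$ satisfies (a) and (b).
- (d) For every non-empty $J\subseteq I$, the family $\{G_i:i\in J\}$ has a minimal member.

For open $U$ we have $U\cap\partial(F_j\cap U)=F_{j+1}\cap U$. If the conditions hold, then (a), (b) and (d) force the depth $m$ of $x$ to be finite. By (c), $I$ then indexes the strictly decreasing chain $F_0\cap U,\dots,F_m\cap U$ without repetitions.

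Conversely, if $x$ has finite depth $m$, then this chain is strictly decreasing for every open $U\ni x$. Lemma 8.3 provides parameters satisfying (a)–(d).

MSO can count a definable finite linear order modulo 3. Hence "the depth of $x$ is finite and divisible by 3" is MSO-definable over $\mathbb R^n$, and it is invariant. By Lemma 8.4, no formula of $\mathcal L^\mu$ defines it. ∎

### 8.3 Uncountable ordinals

**Proposition 8.6.** *The spatial μ-calculus is not expressively complete over the class of all ordinals.*

*Proof.* A point $x$ of an ordinal has uncountable cofinality if and only if it is a limit point and
$$\forall A\,\big(x\in d(A)\to x\in d(d(A))\big).$$
By transfinite induction, bisimilar points have the same Cantor–Bendixson rank. A point of rank $\alpha>0$ has the form $\eta+\omega^\alpha$, so its rank determines its cofinality. The property is therefore invariant.

A formula of $\mathcal L^\mu$ defining it would be satisfiable in a scattered space. By Lemma 4.3 and Propositions 6.1 and 7.1, it would be satisfiable in an irreflexive rooted model, and hence in an ordinal below $\omega^\omega$. This is impossible. ∎

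## 9. Succinctness of monadic logic

The gaps exhibited in [9] between subsystems of the μ-calculus are exponential. The gap between MSO and the μ-calculus is much larger. For the first claim below we adapt an idea of Hella and Vilander [14].

**Theorem 9.1.** *Consider MSO formulas that have an equivalent in $\mathcal L^\mu$, and the size of a shortest such equivalent.*

1. *Over a standard class or $\mathbb R$, this size has a computable bound but no elementary bound.*
2. *Over $\mathbb R^n$ with $n\ge2$, it has no computable bound.*

*Proof.* 1. The upper bound is in Theorem 8.1. For the lower bound, use atoms $p_0,\dots,p_k$. Let $E_0$ be the total relation, and define
$$A^j_u=\{v\in p_j:uE_jv\},\qquad yE_{j+1}z\iff\forall u\,\big(y\in\rho(A^j_u)\leftrightarrow z\in\rho(A^j_u)\big).$$
Let $\varphi_k(x)$ say that $x\in\rho(A^k_u)\cap\rho(A^k_v)$ implies $uE_kv$. It has size $2^{O(k)}$. By induction on $j$, the relation $E_j$ is agreement on a fixed finite set of modal formulas. So $\varphi_k$ is equivalent to a modal formula over all convergence spaces.

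Let $T_0$ consist of a single point colored $\{p_0\}$. Let $T_{j+1}$ consist of the transitive trees obtained by placing a root colored $\{p_{j+1}\}$ below a subset of $T_j$. Then $|T_{j+1}|=2^{|T_j|}$. Make all points irreflexive for the classes of scattered spaces, and reflexive otherwise, so that the trees are admissible. By induction, roots of members of $T_j$ are $E_j$-related exactly when the trees are the same.

A new root of empty color satisfies $\varphi_k$ when placed below one member of $T_k$, but not when placed below two distinct members. Let $\psi\in\mathcal L^\mu$ be equivalent to $\varphi_k$. By Proposition 7.1 the two formulas agree on admissible models, so by Lemma 2.1 distinct members of $T_k$ have distinct $\psi$-profiles. Hence $4^{|\psi|}\ge|T_k|$.

2. From a Turing machine $T$ one can compute a relational first-order sentence that has a model with $m$ elements exactly when the run of $T$ on empty input has $m$ configurations. Let $\varphi_T(x)$ assert that there are:

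- parameters satisfying (a)–(d) in the proof of Theorem 8.5;
- a set $Z$ consisting of one point from each $G_i\setminus\partial G_i$ with $i\in I$ and $x\in G_i$;
- relations on $Z$ that satisfy the sentence.

The cardinality of $Z$ is the depth of $x$. We quantify over an $r$-ary relation on $Z$ by listing its tuples and using Lemma 8.3 for the $r$ sequences of coordinates.

If the run has $m$ configurations, then $\varphi_T$ says that $x$ has depth $m$, which is a modal property. By Lemma 8.4, every equivalent $\psi\in\mathcal L^\mu$ satisfies $m\le4|\psi|+1$. A computable bound on $|\psi|$ would thus decide the halting problem. ∎

## 10. Concluding remarks

Over general topological spaces, metric spaces and the line, every MSO-definable extension of the tangled language that respects bisimulation has the same expressive power. The choice among such languages therefore depends on other criteria, such as the succinctness studied in [9]. Over a fixed Euclidean space of higher dimension, more expressive invariant languages exist.

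On the line, the translation of Theorem 8.1 cannot be computable, even though its size is computably bounded. Sentences without atoms are trivially invariant, and evaluating their translations at a reflexive point would decide the monadic theory of $\mathbb R$.

Two questions remain open. We have not treated the limit operator on spaces that are not $T_D$. There $\mathcal L^*$ is weaker than the μ-calculus [1], and the natural candidate is the tangle of [10]. It would also be interesting to determine exactly which individual metric spaces satisfy Theorem 8.1; the Sierpiński carpet and the Menger curve are natural test cases.
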